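# The 2-Vertex Model of Loop Quantum Gravity beyond Its Global Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the classical dynamics of the U(N)-invariant Hamiltonian on the 2-vertex graph for every spinor, any number $N$ of edges and arbitrary initial data. This gives all face areas, normals and holonomies in terms of elementary functions and elliptic integrals. We then allow open legs at both vertices and show that the model remains solvable by quadratures for generic data, now on a curve of genus at most two. Finally, we decompose the quantum Hamiltonian of the closed graph, on the whole spin network Hilbert space, into explicit Jacobi matrices. With symmetric ordering, it is essentially self-adjoint exactly when the classical flow is complete, and we diagonalize it at the critical coupling.

## Introduction

Loop quantum gravity on a fixed graph has a finite-dimensional phase space, which can be parameterized by spinors. Building on the U(N) description of intertwiners [2] and on twisted geometries [3], Borja, Freidel, Garay and Livine [1] wrote an action for these spinors with interactions given by generalized holonomies. The kinematical questions raised there were taken up by Livine and Tambornino [4]. Our subject is the dynamics.

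The test case of [1] is the graph with two vertices and $N$ edges [5, 6]. Its equations of motion were integrated in the U(N)-invariant sector, for a renormalized Hamiltonian, and the rest of the phase space was left as an open problem. Later work developed the cosmological interpretation [7], studied general trajectories numerically [8] and found further reduced sectors [9].

Three recent papers are closest to ours. Garay, Garay, Gugliotta, Rodríguez-González and Vera [10] showed that, for arbitrary configurations, the total area and one conjugate angle obey a closed system depending on two Casimirs. They also derived an area gap and the boundary between the oscillatory and divergent regimes. Their solution concerns one canonical pair in a phase space of dimension $6N-12$. For the individual face areas, upper and lower bounds were obtained in [11]. Assanioussi and Livine [12] added open legs, which defines the "candy graph", and solved their Hamiltonian ansatz for a single loop with two legs. At the quantum level, the Hamiltonian has to our knowledge been analyzed only in the invariant sector [6].

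We keep the Hamiltonian of [1] and go further in three directions.

- On the closed graph, we determine all $2N$ spinors for all initial data (Results 1 and 2).
- With open legs, we integrate the model for every $N$ and generic data (Result 3). This also solves the dynamics generated by the same two-edge loops on an arbitrary graph.
- In the quantum theory of the closed graph, we compute the Hamiltonian in every U(N) sector, decide its self-adjointness for all couplings and find its exact spectrum at the critical one (Results 4 and 5).

Behind all three lies the duality between U(N) and U(2,2) [13]. The methods that we borrow from integrable systems and spectral theory are credited where they enter.

## Conventions for Spinors

The edge $i=1,\dots,N$, with $N\ge2$, carries a spinor $z_i\in\mathbb C^2$ at the vertex $\alpha$ and a spinor $w_i$ at the vertex $\beta$. Components are labeled by $A=0,1$. A Hamiltonian $W$ generates the flow $i\dot z=\partial W/\partial\bar z$, and likewise for $w$. The opposite sign convention only reverses time.

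The SU(2) invariants at $\alpha$ are
$$M^\alpha_{ij}=\langle z_i|z_j\rangle,\qquad Q^\alpha_{ij}=\bar z_i^0\bar z_j^1-\bar z_i^1\bar z_j^0,$$
and similarly at $\beta$. We always impose the matching conditions $\langle z_i|z_i\rangle=\langle w_i|w_i\rangle\equiv\mathcal A_i$. The total area is measured by
$$\lambda=\tfrac14\sum_i\big(\langle z_i|z_i\rangle+\langle w_i|w_i\rangle\big),$$
and we exclude the trivial fixed point $\lambda=0$. We write
$$\sum_i z_iz_i^\dagger=\lambda\,\mathbb I+c_\alpha,\qquad \sum_i\bar w_i\,{}^tw_i=\lambda\,\mathbb I+c_\beta .$$
The traceless Hermitian matrices $c_\alpha,c_\beta$ are the *closure defects*. They vanish on the closed graph. The Lagrange multipliers of the constraints are set to zero, which is a choice of gauge.

## I. Overview of the 2-Vertex Model

### A. The Hamiltonian

The U(N)-invariant Hamiltonian of [1] is
$$H=\gamma^0\,\mathrm{Tr}\,M^\alpha\,{}^tM^\beta+\gamma\,\big(\mathrm{Tr}\,Q^\alpha Q^\beta+\mathrm{Tr}\,\bar Q^\alpha\bar Q^\beta\big).\tag{1}$$
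We take $\gamma$ real, since its phase can be absorbed in the $z_i$. Introduce the $2\times2$ matrix
$$X=\sum_i z_i\,{}^tw_i,\qquad T=\mathrm{Tr}\,X^\dagger X,\qquad \Delta=\det X .$$
The first trace in (1) equals $T$, and the Cauchy–Binet formula gives $\mathrm{Tr}\,Q^\alpha Q^\beta=-2\bar\Delta$. Thus
$$H=\gamma^0T-2\gamma(\Delta+\bar\Delta).\tag{2}$$

Call *quaternion* a matrix of the form $p=\begin{pmatrix}p_1&p_2\\-\bar p_2&\bar p_1\end{pmatrix}$, and set $p\cdot q=\frac12\mathrm{Tr}\,pq^\dagger$. There is a unique decomposition $X=p+iq$ into quaternions. We have $T=2(p\cdot p+q\cdot q)$ and $\mathrm{Re}\,\Delta=p\cdot p-q\cdot q$, so
$$H=a\,p\cdot p+b\,q\cdot q,\qquad a=2(\gamma^0-2\gamma),\quad b=2(\gamma^0+2\gamma).\tag{3}$$
As in [1], the couplings are called *elliptic* if $|\gamma^0|>2|\gamma|$, *parabolic* if $|\gamma^0|=2|\gamma|$ and *hyperbolic* if $|\gamma^0|<2|\gamma|$. These are the cases $ab>0$, $ab=0$ and $ab<0$.

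### B. From 2N Spinors to a 4×4 Matrix

Consider more generally any smooth real Hamiltonian $W(\lambda,T,\Delta,\bar\Delta)$. This includes the renormalized Hamiltonian $H/\lambda$ of [1] and the cosmological Hamiltonians of [10]. Define
$$m=\tfrac14\partial_\lambda W,\qquad K=\frac{\partial W}{\partial\bar X}=(\partial_TW)\,X+(\partial_{\bar\Delta}W)\,\overline{\mathrm{cof}X},$$
where $\mathrm{cof}X$ is the cofactor matrix. Quaternions satisfy $\mathrm{cof}\,p=\bar p$. For $W=H$ we therefore get $m=0$ and $K=\frac12(ap+ibq)$.

The equations of motion are
$$i\dot z_i=mz_i+K\bar w_i,\qquad i\dot w_i=mw_i+{}^tK\bar z_i .\tag{4}$$
Let $\Psi$ be the $4\times N$ matrix with columns $(z_i,\bar w_i)$, and let $\eta=\mathrm{diag}(1,1,-1,-1)$. Then
$$\dot\Psi=B\Psi,\qquad B=-i\begin{pmatrix}m&K\\-K^\dagger&-m\end{pmatrix},\qquad B^\dagger\eta+\eta B=0 .\tag{5}$$
We will use the two matrices
$$\mathcal E=\Psi^\dagger\eta\Psi=M^\alpha-{}^tM^\beta,\qquad G=\Psi\Psi^\dagger=\begin{pmatrix}\lambda+c_\alpha&X\\X^\dagger&\lambda+c_\beta\end{pmatrix}.$$
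The first one generates the U(N) symmetry and is conserved by (5). The defects $c_\alpha,c_\beta$ are conserved by SU(2) invariance. By (4), the other entries of $G$ obey a closed system:
$$\dot\lambda=\mathrm{Im}\,\mathrm{Tr}\,KX^\dagger,\qquad \dot X=-i\,(2mX+2\lambda K+c_\alpha K+Kc_\beta).\tag{6}$$
Solving the model means solving (6) and then the time-dependent linear system (5).

## II. The General Solution on the Closed Graph

### A. Reconstructing the Spinors

In this section $c_\alpha=c_\beta=0$. Gauge transformations act by $X\to g_\alpha X\,{}^tg_\beta$ with $g_\alpha,g_\beta\in\mathrm{SU}(2)$. By the singular value decomposition, we may assume that $X=\mathrm{diag}(x_0,x_1)$ at $t=0$, with complex entries. When $X$ is diagonal, so is $K=\mathrm{diag}(K_0,K_1)$. Hence (6) keeps $X$ diagonal, and
$$\dot x_A=-2i\,(mx_A+\lambda K_A).\tag{7}$$
We collect the spinor components into vectors $\mathbf z^A=(z_i^A)_i$ and $\mathbf w^A=(w_i^A)_i$ of $\mathbb C^N$.

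**Result 1.** *For any Hamiltonian $W$ and any initial data on the closed graph, the two numbers $s_A=\sqrt{\lambda^2-|x_A|^2}$ are real and conserved. If $s_A>0$, there are constant vectors $\mathbf u^A,\mathbf v^A\in\mathbb C^N$ such that*
$$\mathbf z^A=\frac{(\lambda+x_A)\,\mathbf n_A+is_A\,\mathbf n_A'}{\sqrt{2(\lambda+\mathrm{Re}\,x_A)}},\qquad \mathbf w^A=\frac{(\lambda+x_A)\,\bar{\mathbf n}_A+is_A\,\bar{\mathbf n}_A'}{\sqrt{2(\lambda+\mathrm{Re}\,x_A)}},\tag{8}$$
*where $\mathbf n_A=\cos\theta_A\,\mathbf u^A+\sin\theta_A\,\mathbf v^A$, $\mathbf n_A'=\partial\mathbf n_A/\partial\theta_A$, and*
$$\theta_A(t)=s_A\int_0^t\frac{m-\mathrm{Re}\,K_A}{\lambda+\mathrm{Re}\,x_A}\,dt'.\tag{9}$$
*If $s_A=0$, then $\mathbf z^A=\sqrt{x_A}\,\mathbf u^A$ and $\mathbf w^A=\sqrt{x_A}\,\bar{\mathbf u}^A$, with one constant vector $\mathbf u^A$ and a continuous branch of the root. The constant vectors, of which there are at most four, are orthonormal.*

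*Proof.* Fix $A$ and drop the index. Set
$$\xi=\frac{\mathbf z+\bar{\mathbf w}}{\sqrt2},\qquad\zeta=\frac{\mathbf z-\bar{\mathbf w}}{i\sqrt2}.$$
Since $K$ is diagonal, (4) becomes
$$\dot\xi=(\mathrm{Im}\,K)\,\xi+(m-\mathrm{Re}\,K)\,\zeta,\qquad \dot\zeta=-(m+\mathrm{Re}\,K)\,\xi-(\mathrm{Im}\,K)\,\zeta .\tag{10}$$
The coefficients are real, so the real span of $\xi$ and $\zeta$ does not depend on time. The Hermitian products of these vectors are read off from $G$:
$$\xi^\dagger\xi=\lambda+\mathrm{Re}\,x,\qquad\zeta^\dagger\zeta=\lambda-\mathrm{Re}\,x,\qquad\xi^\dagger\zeta=\mathrm{Im}\,x .$$
They are real, so the Hermitian product makes this span a Euclidean space. The Gram determinant is $\lambda^2-|x|^2=s^2\ge0$. It is conserved because the coefficient matrix of (10) is traceless.

Suppose $s>0$. Then the span is a plane, and $r=\sqrt{\lambda+\mathrm{Re}\,x}$ never vanishes. Gram–Schmidt orthonormalization gives a frame $(\mathbf n,\mathbf n')$ with
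$$\xi=r\,\mathbf n,\qquad\zeta=\frac{(\mathrm{Im}\,x)\,\mathbf n+s\,\mathbf n'}{r}.\tag{11}$$
This frame moves continuously in a fixed plane. It is therefore obtained from its initial value $(\mathbf u,\mathbf v)$ by a rotation through some angle $\theta$. The $\mathbf n'$ component of the first equation in (10) is $r\dot\theta=(m-\mathrm{Re}\,K)s/r$, which is (9). Inserting (11) in $\mathbf z=(\xi+i\zeta)/\sqrt2$ and $\bar{\mathbf w}=(\xi-i\zeta)/\sqrt2$ gives (8).

If $s=0$, the span is a fixed line $\mathbb R\mathbf u$ with $\mathbf u$ of unit norm. Then $\mathbf z=y\mathbf u$ and $\mathbf w=y\bar{\mathbf u}$ for some complex function $y$, and $x=\sum_iz_iw_i=y^2$.

Finally, all entries of $G$ mixing $A=0$ with $A=1$ vanish, so the two spans are orthogonal in $\mathbb C^N$. ∎

The constants $s_0^2,s_1^2$ are the combinations $\Sigma\pm L$ of the Casimirs found in [10], and $\lambda\ge\max s_A$ is the area gap of that paper. Its global variables are $\lambda$ and $\arg\Delta$. They form a Hamiltonian system with one degree of freedom, with
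$$T=2\lambda^2-s_0^2-s_1^2,\qquad|\Delta|^2=(\lambda^2-s_0^2)(\lambda^2-s_1^2).$$
Wherever $x_A\neq0$, equation (7) reads
$$\frac{d}{dt}\log x_A=-2i\Big(m+\lambda\,\partial_TW+\frac{\lambda\,\bar\Delta\,\partial_{\bar\Delta}W}{\lambda^2-s_A^2}\Big),$$
and its right side depends only on the global variables. Result 1 thus lifts a solution for the global variables to the full phase space by quadratures. The normals and holonomies are then known, as algebraic functions of the spinors [1, 3].

As an application, we compute the face areas when $s_0,s_1>0$. By (11),
$$|\xi_i|^2+|\zeta_i|^2=\lambda\big(|n_i|^2+|n_i'|^2\big)+\mathrm{Re}\big[\bar\chi\,(n_i+in_i')(\bar n_i+i\bar n_i')\big],\qquad\chi=\lambda-\frac{s\,(s-i\,\mathrm{Im}\,x)}{\lambda+\mathrm{Re}\,x}.$$
Using $\mathbf n+i\mathbf n'=e^{-i\theta}(\mathbf u+i\mathbf v)$, and the same identity for $\bar{\mathbf n},\bar{\mathbf u},\bar{\mathbf v}$, we obtain
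$$\mathcal A_i(t)=\frac12\sum_A\Big\{\lambda\,\big(|u_i^A|^2+|v_i^A|^2\big)+\mathrm{Re}\big[\bar\chi_Ae^{-2i\theta_A}(u_i^A+iv_i^A)(\bar u_i^A+i\bar v_i^A)\big]\Big\}.\tag{12}$$
Whatever the number of faces, their areas are fixed linear combinations of the same five real functions of time.

### B. Explicit Trajectories

We now take $W=H$ and use the time $\sigma$ defined by $d\sigma=\lambda\,dt$. Here $K_0=\gamma^0x_0-2\gamma\bar x_1$ and $K_1=\gamma^0x_1-2\gamma\bar x_0$.

**Result 2.** *Let $\varpi^2=ab$. The general solution is given by Result 1 with*
$$x_A(\sigma)=x_A(0)\cos\varpi\sigma-2iK_A(0)\frac{\sin\varpi\sigma}{\varpi},\qquad\lambda=\sqrt{s_0^2+|x_0|^2},\qquad t=\int_0^\sigma\frac{d\sigma'}{\lambda},\tag{13}$$
$$\theta_A=\frac12\Big[\arctan\frac{\mathrm{Im}\,x_A}{s_A}\Big]_0^\sigma+s_A\int_0^\sigma\frac{\mathrm{Re}\,x_A\;\mathrm{Re}\,K_A}{s_A^2+(\mathrm{Im}\,x_A)^2}\,\frac{d\sigma'}{\lambda}.\tag{14}$$
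*The integrals are elliptic or elementary. Moreover:*

1. *In the elliptic regime, every solution is quasi-periodic with at most three frequencies, for any $N$.*
2. *In the parabolic regime, every solution exists for all $t$.*
3. *In the hyperbolic regime, write $X=X_+e^{|\varpi|\sigma}+X_-e^{-|\varpi|\sigma}$. The area diverges at a finite future time if and only if $X_+\neq0$, and at a finite past time if and only if $X_-\ne0$.*

*Proof.* Equation (6) gives $dX/d\sigma=-2iK$, that is, $dp/d\sigma=bq$ and $dq/d\sigma=-ap$. Hence $d^2X/d\sigma^2=-abX$, which yields (13). The function $\lambda(\sigma)$ never vanishes. Indeed, a zero would force $s_0=s_1=0$ and $X=0$ at that point, and then $X\equiv0$ by linearity, so $\lambda\equiv0$.

To get (14), insert in (9) the identities
$$\frac1{\lambda+\mathrm{Re}\,x_A}=\frac{\lambda-\mathrm{Re}\,x_A}{s_A^2+(\mathrm{Im}\,x_A)^2},\qquad\frac{d\,\mathrm{Im}\,x_A}{d\sigma}=-2\,\mathrm{Re}\,K_A .$$
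For $\varpi\ne0$, every quadratic form in the $x_A,\bar x_A$ is a combination of $1,y,y^{-1}$, where $y=e^{2i\varpi\sigma}$. The integrands are then rational in $y$ and $y\lambda$, and $(y\lambda)^2$ is a polynomial in $y$ of degree at most three. So the integrals are at most elliptic. For $\varpi=0$, $\lambda^2$ is a polynomial of degree at most two in $\sigma$ and they are elementary.

If $ab>0$, then $X$ and $\lambda$ are periodic in $\sigma$, hence in $t$. Each $\theta_A$ is the sum of a linear and a periodic function, which proves the first claim. If $ab=0$, then $\lambda=O(1+|\sigma|)$, so $t(\sigma)$ is unbounded in both directions. If $ab<0$ and $X_+\neq0$, then $\lambda$ grows exponentially as $\sigma\to+\infty$, and $t(\sigma)$ converges. If instead $X_+=0$, then $\lambda$ is bounded for $\sigma>0$ and $t\to\infty$. The past is treated in the same way. ∎

The U(N)-invariant sector of [1] is the case $s_0=s_1=0$.

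## III. Opening the Graph

### A. Closure Defects and a Second Conserved Energy

We now attach open legs to both vertices, keeping the Hamiltonian (1) on the $N$ internal edges. The spinors on the open legs do not evolve. They enter only through the closure constraints, which set $c_\alpha$ and $c_\beta$ to non-zero values. The matrix $X$ can no longer be kept diagonal.

We use the gauge freedom to diagonalize the defects instead:
$$c_\alpha=-(\omega_1+\omega_2)\,\sigma_3,\qquad c_\beta=-(\omega_1-\omega_2)\,\sigma_3,\qquad\sigma_3=\mathrm{diag}(1,-1).$$
The map $p\mapsto-\frac i2(c_\alpha p+pc_\beta)$ preserves quaternions and acts as $p_k\mapsto i\omega_kp_k$ for $k=1,2$. With $\delta=b-a=8\gamma$, the system (6) becomes
$$\dot p_k=b\lambda q_k+ia\omega_kp_k,\qquad\dot q_k=-a\lambda p_k+ib\omega_kq_k,\qquad\dot\lambda=\delta\sum_k\mathrm{Re}\,\bar p_kq_k.\tag{15}$$
Define the real quantities
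$$H_k=a|p_k|^2+b|q_k|^2,\qquad d_k=b|q_k|^2-a|p_k|^2,\qquad R_k+iI_k=\bar p_kq_k,$$
and choose $\varrho\in\mathbb C$ with $\varrho^2=-ab$. Differentiating with (15) gives
$$\dot H_k=0,\quad\dot d_k=4\varrho^2\lambda R_k,\quad\dot R_k=\lambda d_k-\delta\omega_kI_k,\quad\dot I_k=\delta\omega_kR_k,\quad\dot\lambda=\delta(R_1+R_2).\tag{16}$$
In particular, the energy $H=H_1+H_2$ splits into two separately conserved parts.

These equations belong to known families. System (15) is a top of Manakov type on $\mathfrak{so}(4,2)\simeq\mathfrak{su}(2,2)$, whose compact analogues are known to be integrable [14]. System (16) has the form of the reduced Maxwell–Bloch equations [15]. We integrate it directly, with the polynomial method of Jacobi, Dubrovin and Mumford [16].

### B. Separation of Variables

Let $\Pi(\nu)=(\nu-\omega_1^2)(\nu-\omega_2^2)$, and define three quadratic polynomials in $\nu$:
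$$\Phi_\pm=\Pi\cdot\Big(\delta+\sum_k\frac{d_k\pm2\varrho R_k}{\nu-\omega_k^2}\Big),\qquad Y=2\varrho\,\Pi\cdot\Big(\lambda+\sum_k\frac{\omega_kI_k}{\nu-\omega_k^2}\Big).$$
We call the initial data *generic* if:

- (i) both closure defects are non-zero, that is, $\omega_1^2\ne\omega_2^2$;
- (ii) $\Phi_+$ has two distinct non-zero roots $\nu_1,\nu_2$;
- (iii) $\mathcal E$ has $\min(N,4)$ distinct non-zero eigenvalues.

**Result 3.** *Assume $\gamma\ne0$ and $|\gamma^0|\neq2|\gamma|$. For every $N\ge2$, generic data are open and dense among the solutions of the matching conditions. The quintic polynomial*
$$\mathcal P(\nu)=Y^2-\nu\,\Phi_+\Phi_-$$
*and the number $\mu_0=Y(0)$ are conserved. For generic data, the points $(\nu_j,\mu_j)$ with $\mu_j=Y(\nu_j)$ move on the fixed curve $\mu^2=\mathcal P(\nu)$ according to*
$$\dot\nu_1=\frac{\mu_1}{\nu_1-\nu_2},\qquad\dot\nu_2=\frac{\mu_2}{\nu_2-\nu_1}.\tag{17}$$
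*This system is solved by quadratures, and the area is given by*
$$2\varrho\,\lambda=\frac{\mu_0}{\nu_1\nu_2}+\frac{\mu_1}{\nu_1(\nu_1-\nu_2)}+\frac{\mu_2}{\nu_2(\nu_2-\nu_1)}.\tag{18}$$
*All $2N$ spinors follow by algebraic operations and further quadratures.*

Solutions are analytic in $t$, so a denominator that is not identically zero vanishes only at isolated times. The formulas are continued through those times.

*Proof. The curve.* Substituting (16) in the definitions gives
$$\dot\Phi_\pm=\pm\big(2\varrho\lambda\,\Phi_\pm-\delta\,Y\big),\qquad\dot Y=\tfrac12\,\delta\,\nu\,(\Phi_+-\Phi_-).\tag{19}$$
For the second equation, use $1+\omega_k^2/(\nu-\omega_k^2)=\nu/(\nu-\omega_k^2)$. It follows that $Y^2$ and $\nu\Phi_+\Phi_-$ both have time derivative $\delta\nu Y(\Phi_+-\Phi_-)$. So $\mathcal P$ is conserved, and $Y(0)$ is conserved by (19). At a root of $\Phi_+$ we have $\mu_j^2=\mathcal P(\nu_j)$.

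Write $\Phi_+=\delta(\nu-\nu_1)(\nu-\nu_2)$. Evaluating the equation for $\dot\Phi_+$ at $\nu=\nu_j$ gives (17). If neither root is constant, (17) is equivalent to
$$\sum_{j=1,2}\int_{\nu_j(0)}^{\nu_j(t)}\frac{d\nu}{\sqrt{\mathcal P(\nu)}}=0,\qquad\sum_{j=1,2}\int_{\nu_j(0)}^{\nu_j(t)}\frac{\nu\,d\nu}{\sqrt{\mathcal P(\nu)}}=t .\tag{20}$$
This is Jacobi's inversion problem, on a curve of genus two when $\mathcal P$ has simple roots. If one root is constant, the equation for the other is separable.

*The matrix $G$.* The quadratic polynomial $Y$ takes the values $\mu_0,\mu_1,\mu_2$ at $0,\nu_1,\nu_2$, so it is fixed by Lagrange interpolation. Its leading coefficient is $2\varrho\lambda$, which gives (18). Next, $\Phi_-=(Y^2-\mathcal P)/(\nu\Phi_+)$.

By (i), the values $\Phi_\pm(\omega_k^2)$ determine $d_k$ and $R_k$. Then $I_k$ follows by integrating (16), and $|p_k|^2=(H_k-d_k)/2a$. If $p_k\equiv0$, then $q_k\equiv0$ by (15). Otherwise,
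$$\frac{q_k}{p_k}=\frac{R_k+iI_k}{|p_k|^2},\qquad\frac d{dt}\log p_k=ia\omega_k+b\lambda\,\frac{q_k}{p_k}.$$
This determines $X$, and therefore $G$ and $B$.

*The spinors.* By (iii), $\mathcal E=\Psi^\dagger\eta\Psi$ has the largest possible rank, so $\ker\mathcal E=\ker\Psi$. Let $\mathbf e_\ell$ be constant unit eigenvectors of $\mathcal E$ for its non-zero eigenvalues $\ell$. Then
$$\Psi=\sum_\ell\psi_\ell\,\mathbf e_\ell^\dagger,\qquad\psi_\ell=\Psi\mathbf e_\ell .$$
Each $\psi_\ell$ satisfies both $\dot\psi_\ell=B\psi_\ell$ and $G\eta\,\psi_\ell=\ell\,\psi_\ell$. The matrices $G\eta=\Psi(\Psi^\dagger\eta)$ and $\mathcal E=(\Psi^\dagger\eta)\Psi$ have the same non-zero eigenvalues with the same multiplicities, so $\ell$ is a simple eigenvalue of $G\eta$. Hence $\psi_\ell=c(t)\,\varphi$, where $\varphi$ is a non-zero column of the adjugate of the known matrix $G\eta-\ell$. The scalar $c$ follows from one quadrature:
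$$\frac{\dot c}{c}=\frac{\varphi^\dagger(B\varphi-\dot\varphi)}{\varphi^\dagger\varphi}.$$

*Genericity.* Each of (i)–(iii) is the non-vanishing of a polynomial in the spinors and their conjugates. The matching surface is an analytic image of the connected manifold $(\mathbb R\times S^3\times S^3)^N$. It is thus enough to give one example for each condition.

For (i) and (ii), pick $o_1>o_2>0$ and set
$$z_1=w_1=(\sqrt{2o_1},0),\qquad z_2=(\sqrt{2o_2},0),\qquad w_2=(0,\sqrt{2o_2}),$$
with all other spinors zero. Then $\omega_k=-o_k$, $p_k=o_k$ and $q_k=-io_k$, so $\Phi_+=\delta(\nu^2-o_1^2o_2^2)$.

For (iii), take a traceless Hermitian $N\times N$ matrix of rank $\min(N,4)$ with distinct non-zero eigenvalues, at most two of each sign. Being traceless, it is unitarily equivalent to a matrix with zero diagonal. By its signature, that matrix can be written as $\Psi^\dagger\eta\Psi$, and its zero diagonal is the matching condition. ∎

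The couplings excluded from Result 3 are elementary at the level of (15). If $\gamma=0$, then $\lambda$ is constant and (15) is linear with constant coefficients. If $a=0$, then $|q_k|$ and $d_k$ are constant, and (16) is linear with constant coefficients. The case $b=0$ is similar.

### C. Arbitrary Graphs

On any graph, group the edges joining each pair of distinct vertices into a bundle. Give each bundle with at least two edges its own Hamiltonian (1), with its own couplings, and add these terms.

Different bundles involve different spinors, so their flows commute. Each flow preserves its own closure defects, so the closure constraints of the whole graph are preserved. Result 3 therefore solves this dynamics, bundle by bundle, whenever each bundle meets its hypotheses.

## IV. Quantum Dynamics beyond the Invariant Sector

### A. Decomposing the Hilbert Space into Ladders

We return to the closed graph and recall the quantum framework of [2, 6]. At each vertex, $M_{ij}$ and $Q_{ij}$ become operators $E_{ij}$ and $F_{ij}^\dagger$. The intertwiners with total spin $J$ form the irreducible U(N) representation $\mathcal H_N^{(J)}$ with highest weight $(J,J,0,\dots,0)$. On this space,
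$$\sum_iE_{ii}=2J,\qquad\sum_{ij}E_{ij}E_{ji}=2J(J+N-2),$$
$$\sum_iF^\dagger_{il}F_{ij}=(J+1)E_{lj},\qquad\sum_iF_{ij}F^\dagger_{il}=(J+N-1)(E_{lj}+2\delta_{lj}),\tag{21}$$
$$[F_{ij},F^\dagger_{kl}]=\delta_{ik}E_{lj}-\delta_{il}E_{kj}-\delta_{jk}E_{li}+\delta_{jl}E_{ki}+2(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}).\tag{22}$$

The operators $\hat{\mathcal E}_{ij}=E^\alpha_{ij}-E^\beta_{ji}$ generate a U(N) action on $\bigoplus_J\mathcal H_N^{(J)}\otimes\overline{\mathcal H_N^{(J)}}$. The spin network space $\mathcal H$ is its zero-weight subspace, $\hat{\mathcal E}_{ii}=0$. This action commutes with
$$e=\sum_{ij}E^\alpha_{ij}E^\beta_{ij},\qquad f=\sum_{ij}F^\alpha_{ij}F^\beta_{ij},\qquad\Lambda=J+\tfrac N2 .$$

The operator $e=\sum_{AB}\hat X_{AB}^\dagger\hat X_{AB}$ is the normal-ordered form of $T$. Since $\sum_{AB}[\hat X_{AB},\hat X_{AB}^\dagger]=8\Lambda$, the symmetric ordering of $\hat X$ and $\hat X^\dagger$ gives $e+4\Lambda$. We treat both:
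$$\hat H_\kappa=\gamma^0(e+4\kappa\Lambda)-\gamma(f+f^\dagger),\qquad\kappa=0\ \text{(normal)},\quad\kappa=1\ \text{(symmetric)}.\tag{23}$$
The domain consists of finite linear combinations of spin network states. The operators $e,f,f^\dagger$ were studied on the invariant sector in [6].

We need the Littlewood–Richardson rule for two rectangular diagrams [17]. For $N\ge4$, it states that
$$\mathcal H_N^{(J)}\otimes\overline{\mathcal H_N^{(J)}}=\bigoplus_{J\ge l_0\ge l_1\ge0}V_{l_0l_1},\tag{24}$$
where $V_{l_0l_1}$ has highest weight $(l_0,l_1,0,\dots,0,-l_1,-l_0)$ and appears once. For $N=3$ only $l_1=0$ occurs, with weight $(l_0,0,-l_0)$. For $N=2$ only the trivial representation $l_0=l_1=0$ occurs. The zero-weight space $V^0_{l_0l_1}$ is non-zero, because the entries of the highest weight sum to zero.

**Result 4.** *The spin network space decomposes as*
$$\mathcal H=\bigoplus_{l_0,l_1}\ell^2(\mathbb N)\otimes V^0_{l_0l_1},$$
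*and $\Lambda,e,f,f^\dagger$ act on the first factor only. Set*
$$s_0=l_0+\tfrac{N-1}2,\qquad s_1=l_1+\tfrac{N-3}2,\qquad U_n=(n+1+s_0)^2-s_1^2,\qquad D_n=n(n+2s_0).$$
*Then $\ell^2(\mathbb N)$ has an orthonormal basis $|n\rangle$, $n\ge0$, with $\Lambda=n+s_0+\frac12$ and*
$$(e+4\Lambda)|n\rangle=(U_n+D_n+2)|n\rangle,\qquad f^\dagger|n\rangle=2\tau_n|n+1\rangle,\qquad\tau_n=\sqrt{U_nD_{n+1}}.\tag{25}$$

*Proof.* By (24), $V_{l_0l_1}$ appears exactly once at each level $J=l_0+n$. At that level $\Lambda=n+s_0+\frac12$, so
$$U_n=(\Lambda+\tfrac12)^2-s_1^2,\qquad D_n=(\Lambda-\tfrac12)^2-s_0^2 .$$

The quadratic Casimir is $\sum_{ij}\hat{\mathcal E}_{ij}\hat{\mathcal E}_{ji}=4J(J+N-2)-2e$. On $V_{l_0l_1}$ its value is $2l_0(l_0+N-1)+2l_1(l_1+N-3)$. Solving for $e$ gives
$$e=2(\Lambda-1)^2+\tfrac12-s_0^2-s_1^2=U_n+D_n+2-4\Lambda,$$
which is the first formula in (25).

Next, we expand
$$[f,f^\dagger]=\sum_{ijkl}\Big([F^\alpha_{ij},F^{\alpha\dagger}_{kl}]\,F^\beta_{ij}F^{\beta\dagger}_{kl}+F^{\alpha\dagger}_{kl}F^\alpha_{ij}\,[F^\beta_{ij},F^{\beta\dagger}_{kl}]\Big).$$
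Each commutator is contracted with a tensor antisymmetric in $ij$ and in $kl$. By (22), it may be replaced with $4\delta_{ik}(E_{lj}+\delta_{lj})$. Then (21) gives
$$\begin{aligned}[f,f^\dagger]&=4(J+N-1)(e+6J+2N)+4(J+1)(e+2J)\\&=8\Lambda\,(e+4\Lambda-2)=8\Lambda\,(U_n+D_n).\end{aligned}$$

The operator $f^\dagger$ maps the copy of $V_{l_0l_1}$ at level $n$ to the copy at level $n+1$. By Schur's lemma, it does so as $2\tau_n$ times a unitary intertwiner, for some $\tau_n\ge0$. We use these unitaries to identify the copies. There is no copy below $n=0$, so $\tau_{-1}=0$, and the commutator yields
$$\tau_n^2-\tau_{n-1}^2=2\Lambda(U_n+D_n).$$
Since $D_{n+1}=D_n+2\Lambda$, $U_{n-1}=U_n-2\Lambda$ and $D_0=0$, the solution is $\tau_n^2=U_nD_{n+1}$. Restricting to zero weight completes the proof. ∎

We call each copy of $\ell^2(\mathbb N)$ a *ladder*. The invariant sector of [6] is the single ladder $l_0=l_1=0$. Note that
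$$\tau_n^2=\big[(\Lambda+\tfrac12)^2-s_0^2\big]\big[(\Lambda+\tfrac12)^2-s_1^2\big]$$
is the quantum form of $|\Delta|^2=(\lambda^2-s_0^2)(\lambda^2-s_1^2)$. So the two classical constants $s_A$ are quantized in unit steps, and the area gap of [10] becomes the sharp bound $\Lambda\ge s_0+\frac12$.

### B. Self-Adjointness and Spectrum

For $\gamma=0$, (25) already diagonalizes $\hat H_\kappa$. For $\gamma\neq0$, each ladder carries a Jacobi matrix, and we use three standard facts.

**(F1)** A Jacobi matrix has deficiency indices $(1,1)$ if all solutions of its recurrence, at one given spectral value, are square-summable. Otherwise it is essentially self-adjoint [18].

**(F2)** Consider $u_{n+2}+\mathsf f(n)u_{n+1}+\mathsf g(n)u_n=0$, with asymptotic series $\mathsf f\sim\sum_k\mathsf f_kn^{-k}$ and $\mathsf g\sim\sum_k\mathsf g_kn^{-k}$, where $\mathsf g_0=1$. Let $\rho$ denote the roots of $\rho^2+\mathsf f_0\rho+1=0$. If they are distinct, there is a basis of solutions
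$$u_n\sim\rho^nn^c,\qquad c=\frac{\mathsf f_1\rho+\mathsf g_1}{\mathsf f_0\rho+2}.$$
If they coincide and $\mathsf k^2\equiv2\mathsf f_0\mathsf f_1-4\mathsf g_1\neq0$, there is a basis $u_n\sim\rho^ne^{\pm\mathsf k\sqrt n}\,n^{1/4+\mathsf g_1/2}$. This is the Birkhoff–Adams theorem [19].

**(F3)** For $c_1,c_2,c_3>0$, let $A_n=(n+c_1+c_2)(n+c_1+c_3)$ and $C_n=n(n+c_2+c_3-1)$. The continuous dual Hahn polynomials $S_n(y^2;c_1,c_2,c_3)$ are orthogonal on $y>0$ for the weight
$$\left|\frac{\Gamma(c_1+iy)\,\Gamma(c_2+iy)\,\Gamma(c_3+iy)}{\Gamma(2iy)}\right|^2 .$$
In the normalized basis, multiplication by $y^2$ has diagonal entries $A_n+C_n-c_1^2$ and off-diagonal entries $\sqrt{A_nC_{n+1}}$, up to sign [20].

**Result 5.** *Let $\gamma\ne0$.*

1. *In the elliptic regime, $\hat H_0$ and $\hat H_1$ are essentially self-adjoint, with discrete spectrum on each ladder. On the whole of $\mathcal H$, $\hat H_1$ is semibounded and has discrete spectrum. For $N\geq4$, $\hat H_0$ is unbounded both above and below.*
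2. *In the parabolic regime, $\hat H_0$ has deficiency indices $(1,1)$ on each ladder, while $\hat H_1$ is essentially self-adjoint. On each ladder, $\hat H_1$ has the simple, purely absolutely continuous spectrum*
$$\gamma^0\big(\tfrac94+y^2\big),\qquad y\ge0 .$$
*Up to signs, the components of its generalized eigenvectors are the normalized polynomials*
$$S_n\big(y^2;\ \tfrac12,\ \tfrac12+s_0+s_1,\ \tfrac12+s_0-s_1\big).$$
3. *In the hyperbolic regime, both operators have deficiency indices $(1,1)$ on each ladder. Their total deficiency indices are infinite for $N\ge3$.*

*Proof.* The unitary map $|n\rangle\mapsto(-1)^n|n\rangle$ flips the sign of $\gamma$, and we may also flip the overall sign of $\hat H_\kappa$. So we assume $\gamma>0$ and $\gamma^0\ge0$. Let $\epsilon_n$ be the eigenvalue of $e+4\kappa\Lambda$ on $|n\rangle$. On a fixed ladder,
$$\epsilon_n=2\Lambda^2+4(\kappa-1)\Lambda+O(1),\qquad\tau_n=\Lambda^2+\Lambda+O(1).\tag{26}$$

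*Elliptic regime.* Both $2\tau_n/\epsilon_n$ and $2\tau_{n-1}/\epsilon_n$ tend to 1. Thus $\gamma(f+f^\dagger)$ has relative bound at most $2\gamma/\gamma^0<1$ with respect to the diagonal part, which has compact resolvent. By the Kato–Rellich theorem, $\hat H_\kappa$ is essentially self-adjoint with compact resolvent on each ladder. Essential self-adjointness passes to the direct sum.

For a finitely supported sequence $u$, (25) gives
$$\big\langle u\big|\,e+4\Lambda-\tfrac12(f+f^\dagger)\,\big|u\big\rangle=2\|u\|^2+\sum_n\big|\sqrt{U_n}\,u_n-\sqrt{D_{n+1}}\,u_{n+1}\big|^2\ge0 .$$
Together with $e\ge0$, this implies $\hat H_1\ge4(\gamma^0-2\gamma)\Lambda$ on $\mathcal H$. The operator $\Lambda$ has compact resolvent on $\mathcal H$, so the min-max principle shows that $\hat H_1$ has discrete spectrum.

For $N\ge4$, consider the ladders with $l_0=l_1$, for which $s_1=s_0-1$. With $\kappa=0$ we have $\epsilon_0=0$, $\epsilon_1=4s_0$ and $\tau_0^2=4s_0(2s_0+1)$. As $s_0\to\infty$, the compression of $\hat H_0/s_0$ to the span of $|0\rangle,|1\rangle$ tends to
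$$\begin{pmatrix}0&-4\sqrt2\,\gamma\\-4\sqrt2\,\gamma&4\gamma^0\end{pmatrix}.$$
This matrix has negative determinant, so the expectation values of $\hat H_0$ are unbounded in both directions.

*Hyperbolic regime.* The recurrence for $\hat H_\kappa u=0$ has the form in (F2), with
$$\mathsf f(n)=-\frac{\gamma^0}{2\gamma}\frac{\epsilon_{n+1}}{\tau_{n+1}},\qquad\mathsf g(n)=\frac{\tau_n}{\tau_{n+1}} .$$
Both are analytic in $1/n$ for large $n$. By (26),
$$\mathsf f_0=-\gamma^0/\gamma,\qquad\mathsf f_1=(2\kappa-3)\,\mathsf f_0,\qquad\mathsf g_1=-2 .$$
Here $|\mathsf f_0|<2$, so the roots are distinct and $|\rho|=1$. Using $\mathsf f_0\rho=-(\rho^2+1)$, we find
$$c=-1+(2\kappa-2)\,\frac{\rho^2+1}{\rho^2-1}.$$
The fraction is purely imaginary, so $\mathrm{Re}\,c=-1$. All solutions are square-summable, and (F1) applies. For $N\ge3$ there are infinitely many ladders.

*Parabolic regime.* For $\kappa=0$, we have $\mathsf f_0=-2$, $\mathsf f_1=6$ and $\mathsf k^2=-16$. By (F2), there is a basis of solutions behaving as $e^{\pm4i\sqrt n}\,n^{-3/4}$. Both are square-summable, and (F1) applies again.

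For $\kappa=1$, the matrix $\hat H_1/\gamma^0-2$ has diagonal entries $U_n+D_n$ and off-diagonal entries $-\tau_n$. It annihilates the sequence
$$u_n=\prod_{k<n}\sqrt{U_k/D_{k+1}} .$$
Since $U_k-D_{k+1}=s_0^2-s_1^2\ge0$, we have $u_n\ge1$. By (F1), $\hat H_1$ is essentially self-adjoint. Its spectral measure on a ladder is then the unique orthogonality measure of the associated polynomials. Finally, take $c_1=\frac12$ and $c_{2,3}=\frac12+s_0\pm s_1$ in (F3). These are positive and give $A_n=U_n$ and $C_n=D_n$. Hence $\hat H_1/\gamma^0$ acts as multiplication by $y^2+\frac14+2$. ∎

Comparing Results 2 and 5, the symmetrically ordered Hamiltonian is essentially self-adjoint exactly when no classical solution diverges in finite time. A similar link is known in loop quantum cosmology with a positive cosmological constant [21].

Normal ordering breaks this correspondence at the critical coupling. For $N\ge4$, it also loses the semiboundedness of the classical elliptic Hamiltonian (3). This second effect comes from the ladders with large $l_0=l_1$, so it cannot be seen in the invariant sector.

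## Conclusion

On the closed 2-vertex graph, the motion of all spinors reduces to rotations in two fixed planes of $\mathbb C^N$, driven by a linear oscillator in the time $\sigma$. This solves the U(N)-invariant Hamiltonian of [1] on its entire phase space, including the individual faces and holonomies that the global variables of [10] do not describe. With open legs, the energy splits into two conserved parts and the generic flow is linearized on a curve of genus at most two. In the quantum theory, the invariant sector is one of a family of explicit ladders, which together settle self-adjointness on the full Hilbert space.

Several questions remain open. We have not treated edge-dependent couplings within a bundle, or loops with more than two edges, which would couple different bundles. We have no closed formula for the quantum eigenvalues in the elliptic regime when $\gamma\ne0$. Finally, the conserved quantities $H_1,H_2$ of (16) suggest that the open graph is also integrable at the quantum level, but we have not proved this.
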